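\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title{Operator ideals with a prescribed number of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal and Weiss conjectured that the commutator space $[I,B(H)]$ of an operator ideal $I$ has codimension zero, one or infinity in $I$. We disprove this conjecture and determine the whole range of the codimension: every cardinal up to the continuum occurs. In fact, the dimension of $I/(F+[I,B(H)])$, where $F$ is the finite rank ideal, takes all these values between any two distinct nested Borel ideals that are both am-stable or both am-$\infty$ stable. For every $p<1$, each positive integer is the codimension for some $p$-Banach ideal. In particular, an ideal containing the harmonic diagonal operator can support a unique trace. On the other hand, we prove that the conjecture holds for all Banach ideals and for all Borel, analytic and coanalytic ideals. We also show that if the codimension is finite, then every trace is a linear combination of positive traces.
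\end{abstract}

\maketitle

\section{\leftline{\bf Introduction}}

Let $H$ be a separable infinite-dimensional complex Hilbert space. Since the work of Calkin \cite{C}, the two-sided ideals of $B(H)$ have been studied through the $s$-numbers of their elements. Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} did the same for the commutator space $[I,B(H)]$ of an ideal $I$, which they described by means of arithmetic means of eigenvalue sequences. The traces on $I$, that is, its unitarily invariant linear functionals, form the dual of $I/[I,B(H)]$. So the number of traces on $I$ is measured by
\[
d(I):=\dim\frac{I}{[I,B(H)]}.
\]

Kaftal and Weiss \cite{KW0}, \cite{KW} investigated this number. Writing $\omega=\langle 1/n\rangle$, they conjectured that
\begin{equation}\label{conj}
d(I)\in\begin{cases}\{0,\infty\}&\text{if }\diag\omega\in I,\\ \{1,\infty\}&\text{if }\diag\omega\notin I.\end{cases}
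\end{equation}
The minimal values $0$ and $1$ are attained exactly by the ideals that are stable under the arithmetic mean and under the arithmetic mean at infinity, respectively. We call both kinds of ideals stable. The main results of \cite{KW} (Theorems 7.1 and 7.2) say that $d(I)$ is uncountable unless the soft interior $seI=IK(H)$ is stable. They yield \eqref{conj} whenever $I$ equals its soft interior or its soft cover $scI$ \cite[Corollary 7.5]{KW}. Some further ideals, of the form $seJ+(\xi)$, are treated in \cite[Theorem 7.8]{KW}. It was left open even whether an ideal containing $\diag\omega$ can have a unique trace \cite[Remark 6.7]{KW}.

Much has been learned about traces since then. Sukochev and Zanin \cite{SZ} characterized the symmetrically normed ideals with a nonzero continuous singular trace. Pietsch \cite{P1}, \cite{P2} identified the traces on an arbitrary ideal with the shift-invariant functionals on a sequence space; see also \cite{SSUZ} and \cite{LU}. To our knowledge, however, the results of \cite{KW} have remained the best ones on \eqref{conj}. In this paper we settle the conjecture.

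In Section 4 we show that it is false. The simplest counterexample is as follows. Fix a free ultrafilter $\U$ on $\mathbb N$ that contains the set of squares, and for $T$ with $s_k(T)=O(k^{-1/2})$ put
\begin{equation}\label{example}
f_T(t):=\lim_{n\to\U}2^{n/2}s_{\lceil 2^nt\rceil}(T)\qquad(t>0).
\end{equation}
Those $T$ for which $t^2f_T(t)$ is bounded form an ideal containing $\diag\omega$. Up to scalars its only trace is given by $\int_0^\infty f_T(t)\,dt$ for $T\ge0$. The same method gives $p$-Banach ideals with any finite positive number of traces, for every $p<1$ (Theorem \ref{T:finite}). The positivity of these traces is a general phenomenon: whenever $d(I)$ is finite, the positive traces span all traces (Theorem \ref{T:positive}).

In Section 5 we show that such examples can be neither Borel nor Banach. The conjecture holds for all analytic and all coanalytic ideals (Theorem \ref{T:tame}) and for all Banach ideals (Theorem \ref{T:Banach}), with $\infty$ replaced by the cardinality $\cc$ of the continuum.

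In Section 6 we prove our main result, Theorem \ref{T:main}. It is stated in terms of
\[
d_s(I):=\dim\frac{I}{F+[I,B(H)]},
\]
where $F$ is the finite rank ideal; this number counts the singular traces. Between any two distinct nested stable ideals of the same kind, the smaller of which is Borel, $d_s$ takes every cardinal value up to $\cc$. It follows that for a Borel ideal $J$, the values of $d_s(I)$ for $seJ\subset I\subset scJ$ are

$\bullet$ only $\cc$, if $seJ$ is not stable;

$\bullet$ only $0$, if $seJ$ is stable and $seJ=scJ$;

$\bullet$ all cardinals $0,1,2,\dots,\aleph_0,\dots,\cc$ in every other case.

\noindent The first two cases are covered by \cite{KW}. So the conjecture fails in every such interval that \cite{KW} did not settle.

The tools are collected first. Section 2 recalls Pietsch's dyadic model, in which all our proofs take place. Section 3 describes stability by maximal operators and recalls two combinatorial results. Obtaining traces as generalized limits of normalized sums of $s$-numbers is an idea of Dixmier \cite{Di}, developed by Varga \cite{V} and Wodzicki \cite{W}. Adding irregular generators to a stable ideal is modeled on \cite[Theorem 7.8]{KW}. The new point is to let the ideal depend on the limiting procedure, in such a way that no other trace survives.

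\section{\leftline{\bf Preliminaries and the dyadic model}}

All ideals are two-sided, nonzero and proper, so that $F\subset I\subset K(H)$. As in \cite{KW}, $\Sigma(I):=\{s(T)\mid T\in I\}$, the ideal generated by $\diag\xi$ is denoted by $(\xi)$, the trace class is $\mathscr L_1$, and
\[
\xi_a:=\Big\langle\frac1n\sum_{j\le n}\xi_j\Big\rangle,\qquad
\xi_{a_\infty}:=\Big\langle\frac1n\sum_{j>n}\xi_j\Big\rangle .
\]
An ideal $I$ is \emph{am-stable} if $\xi_a\in\Sigma(I)$ for all $\xi\in\Sigma(I)$. It is \emph{am-$\infty$ stable} if $I\subset\mathscr L_1$ and $\xi_{a_\infty}\in\Sigma(I)$ for all $\xi\in\Sigma(I)$. These are the two \emph{types} of \emph{stable} ideals. The soft interior and the soft cover of $I$ are $seI:=IK(H)$ and $scI:=\{T\in K(H)\mid TK(H)\subset I\}$. Every ideal between them has soft interior $seI$.

We use the following known results. References to \cite{KW} follow the numbering of the arXiv version.

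\begin{theorem}[{\cite[Theorem 5.6]{DFWW}}]\label{T:DFWW}
Let $T\in I$ be normal, with eigenvalue sequence $\lambda(T)$ ordered by nonincreasing modulus. Then $T\in[I,B(H)]$ if and only if $|\lambda(T)_a|\le\xi$ for some $\xi\in\Sigma(I)$.
\end{theorem}

\begin{theorem}[\cite{KW}]\label{T:KW}
Let $I$ be an ideal.
\begin{enumerate}
\item[(i)] $d(I)=d_s(I)$ if $\omega\in\Sigma(I)$, and $d(I)=d_s(I)+1$ otherwise.
\item[(ii)] $d_s(I)=0$ if and only if $I$ is stable.
\item[(iii)] $seI$ is stable if and only if $scI$ is, and then they have the same type.
\item[(iv)] If $seI$ is not stable, then $d_s(I)=\cc$.
\end{enumerate}
\end{theorem}

For (i) and (ii) see Section 2, Lemma 5.2 and Theorem 6.6 of \cite{KW}. For (iii) and (iv) see Propositions 3.4 and 4.20 and Theorem 7.1 there. That theorem asserts uncountable dimension, but its proof gives an independent family indexed by $[0,1]$. Note that always $d(I)\le\cc$, because $K(H)$ has cardinality $\cc$.

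In the dyadic model, sequences are indexed by $\mathbb N_0=\{0,1,2,\dots\}$. We write $c_{00}$ for the finitely supported sequences, $1_A$ for the indicator of a set $A$, $\mathbf 1:=1_{\mathbb N_0}$, $e_0:=1_{\{0\}}$, and $Sx:=\langle0,x_0,x_1,\dots\rangle$. Let $\Delta_n:=\{2^n,\dots,2^{n+1}-1\}$. If $x_n=o(2^n)$, let $\D x$ be the compact diagonal operator whose entries on $\Delta_n$ equal $2^{-n}x_n$. For such $x$ and for $T\in K(H)$ put
\[
\hat x_n:=\sup_{m\ge n}2^{n-m}|x_m|,\qquad \sigma(T)_n:=2^ns_{2^n}(T).
\]
If $V_0$ and $V_1$ are the isometries taking the $k$th basis vector to the basis vectors of index $2k$ and $2k+1$, then
\begin{equation}\label{shift}
\D Sx=\tfrac12\big(V_0(\D x)V_0^*+V_1(\D x)V_1^*\big).
\end{equation}

\begin{definition}
A linear space $E\supset c_{00}$ of complex sequences with $x_n=o(2^n)$ is admissible if it is solid and invariant under $S$ and under $x\mapsto\hat x$. We put $N(E):=c_{00}+(1-S)E$. For an ideal $I$, let $E(I):=\{x\mid\D x\in I\}$.
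\end{definition}

Up to the weights $2^n$, the admissible spaces are Pietsch's shift-monotone sequence ideals, and the next proposition is his \cite{P1}. We include a proof in our normalization.

\begin{proposition}\label{P:Pietsch}
\leavevmode
\begin{enumerate}
\item[(i)] The map $I\mapsto E(I)$ is an order isomorphism from the ideals onto the admissible spaces, and $T\in I$ if and only if $\sigma(T)\in E(I)$.
\item[(ii)] For $E=E(I)$, the map $\D$ induces isomorphisms
\[
\frac{E}{(1-S)E}\cong\frac{I}{[I,B(H)]},\qquad \frac{E}{N(E)}\cong\frac{I}{F+[I,B(H)]}.
\]
A trace $\tau$ on $I$ is positive if and only if $\tau\circ\D$ is positive on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The $k$th entry of $\D\sigma(T)$ lies between $s_k(T)$ and $s_{\lceil k/2\rceil}(T)$. Hence $T\in I$ if and only if $\sigma(T)\in E(I)$. Since $\sigma(\D x)=\hat x$, this and \eqref{shift} show that $E(I)$ is admissible. Conversely, let $E$ be admissible. For $n\ge1$ we have $\sigma(T+T')_n\le2\sigma(T)_{n-1}+2\sigma(T')_{n-1}$. So $I:=\{T\mid\sigma(T)\in E\}$ is an ideal, and $E(I)=\{x\mid\hat x\in E\}=E$.

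(ii) We claim that if $|\lambda|\le\eta\in\Sigma(I)$, then
\begin{equation}\label{dyadic}
\diag\lambda\in[I,B(H)]\iff\Big\langle\sum_{j<2^{n+1}}\lambda_j\Big\rangle_{n\geq 0}\in E.
\end{equation}
Let $\lambda'$ be an ordered eigenvalue sequence of $\diag\lambda$. By (i), the condition in Theorem \ref{T:DFWW} says that $\langle\max_{k\in\Delta_n}|\sum_{j\le k}\lambda'_j|\rangle\in E$. The $k$th partial sums of $\lambda$ and $\lambda'$ both include all the terms of modulus larger than $\eta_k$, so they differ by at most $2k\eta_k$. Thus for $k\in\Delta_n$ the sums $\sum_{j\le k}\lambda'_j$ and $\sum_{j<2^{n+1}}\lambda_j$ differ by at most $5\cdot2^n\eta_{2^n}$. As $\langle2^n\eta_{2^n}\rangle\in E$, the claim follows.

For $x\in E$, the diagonal of $\D x$ is dominated by the nonincreasing diagonal of $\D\hat x$. So \eqref{dyadic} shows that $\D x\in[I,B(H)]$ exactly when $\langle\sum_{m\le n}x_m\rangle\in E$, that is, when $x\in(1-S)E$. Next let $0\le T\in I$ and $x_n:=\sum_{j\in\Delta_n}s_j(T)$. Then $0\le x\le\sigma(T)$, and $x\in c_{00}$ if $T\in F$. Modulo $[I,B(H)]$, the operator $T$ is congruent to $\diag s(T)$, which by \eqref{dyadic} is congruent to $\D x$. All the assertions follow.
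\end{proof}

The two arithmetic means correspond to the operators
\[
(R_+x)_n:=\sum_{m\le n}x_m\qquad\text{and, for }x\in\ell^1,\qquad(R_-x)_n:=\sum_{m\ge n}x_m .
\]

\begin{lemma}\label{L:R}
Let $E=E(I)$ and $x\in E$.
\begin{enumerate}
\item[(i)] If $R_+x\in E$, then $x\in N(E)$. If $x\in N(E)$, then $R_+x\in E+\mathbb C\mathbf 1$.
\item[(ii)] If $x\in\ell^1$, then $x\in N(E)$ if and only if $R_-x\in E$.
\item[(iii)] If $I$ is am-stable, then $R_+E\subset E$. If $I$ is am-$\infty$ stable, then $E\subset\ell^1$ and $R_-E\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $R_+$ inverts $1-S$ and maps $c_{00}$ into $c_{00}+\mathbb C\mathbf 1$.

(ii) Sufficiency follows from $x=(\sum_m x_m)e_0-(1-S)(R_-x-x)$. If $x\in N(E)$, then by (i) the sequence $R_-x=(\sum_m x_m)\mathbf 1-R_+x+x$ has the form $c\mathbf 1+y$ with $y\in E$. If $c\ne0$, then $y_n\to-c$ and so $\mathbf 1\in E$. In either case $R_-x\in E$.

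(iii) Here $E=N(E)$ by Theorem \ref{T:KW}(ii). In the first case $\mathbf 1=\sigma(\diag\omega)\in E$, and in the second $I\subset\mathscr L_1$. Now apply (i) and (ii).
\end{proof}

\section{\leftline{\bf Stable ideals and tame ideals}}

The following kernels allow us to treat both types of stability at once. For $r\in\mathbb N$ and $j\in\mathbb Z$ let
\[
w_r(j):=\begin{cases}(1+j)^r&\text{if }j\ge0\\2^j&\text{if }j<0\end{cases}
\qquad\text{or}\qquad
w_r(j):=\begin{cases}0&\text{if }j>r\\(1+|j|)^r&\text{if }j\le r\end{cases}
\]
in the am case and in the am-$\infty$ case, respectively. Define the sublinear operators
\[
(\Phi_rx)_n:=\sup_{m\ge0}w_r(n-m)|x_m|.
\]
In both cases $w_r(0)=1$, $w_r\le w_{r+1}$, and $w_r(j)\ge\min(1,2^j)$ for $j\le r$. The last inequality gives
\begin{equation}\label{kernel}
2^{n+j-m}\le2^{|j|}w_r(n-m)\qquad\text{whenever }m\ge n+j\text{ and }r\ge|j|.
\end{equation}

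\begin{lemma}\label{L:Phi}
Let $I$ be a stable ideal, and let $\Phi_r$ be the operators of its type.
\begin{enumerate}
\item[(i)] There are constants $C_r$ with $\Phi_r\Phi_rx\le C_r\Phi_{2r}x$ for all $x$.
\item[(ii)] $E(I)$ is invariant under every $\Phi_r$.
\item[(iii)] If $L$ is a solid linear space with $c_{00}\subset L\subset E(I)$ that is invariant under every $\Phi_r$, then $L$ is admissible and $L=N(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that $w_r(i)w_r(j)\le C_rw_{2r}(i+j)$. In the am case this is clear when $i$ and $j$ have the same sign. For $i,l\ge0$ and $c_r:=\sup_{k\ge0}(1+k)^r2^{-k}$ we have $(1+i)^r2^{-l}\le c_rw_r(i-l)$. Indeed, use $1+i\le(1+i-l)(1+l)$ if $l\le i$, and $(1+i)^r\le c_r2^i$ if $l>i$. In the am-$\infty$ case we may assume that $i,j\le r$. Then $i+j\le2r$ and $|i|,|j|\le|i+j|+r$, so $C_r=(1+r)^{2r}$ works.

(ii) The operators $R_\pm^{r+1}$ have the coefficient $\binom{j+r}{r}\ge(1+j)^r/r!$ at distance $j$ from the diagonal, on the relevant side. Hence, according to the type,
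\[
\Phi_rx\le r!\,R_+^{r+1}|x|+\hat x\qquad\text{or}\qquad
\Phi_rx\le r!\,R_-^{r+1}|x|+(1+r)^r\sum_{j=1}^rS^j|x|.
\]
Apply Lemma \ref{L:R}(iii).

(iii) We have $\hat x\le\Phi_1x$ and $|Sx|\le\Phi_1x$, so $L$ is admissible. Since $\sum_{j\geq 0}(1+j)^{-2}<2$, we also have $|R_+x|\le2\Phi_2x$ in the am case and $|R_-x|\le2\Phi_2x$ in the am-$\infty$ case. Apply Lemma \ref{L:R}(i) or (ii).
\end{proof}

We regard $K(H)$ with the operator norm as a Polish space.

\begin{definition}\label{D:tame}
An ideal $I$ is tame if $f^{-1}(I)$ has the Baire property for every continuous map $f$ from the Cantor space to $K(H)$.
\end{definition}

Borel, analytic and coanalytic ideals are tame, because these classes of sets are closed under continuous preimages and have the Baire property \cite[Theorem 21.6]{Ke}. For instance, all countably generated ideals and all Schatten ideals are Borel.

We use tameness only through a theorem of Jalali-Naini and Talagrand \cite[Th\'eor\`eme 21]{T}. Let $\mathcal M$ be a proper ideal of subsets of $\mathbb N_0$ that contains the finite sets and has the Baire property in $\{0,1\}^{\mathbb N_0}$. The theorem says that there are nonempty finite intervals $B_1<B_2<\cdots$ such that no member of $\mathcal M$ contains infinitely many of them.

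\begin{lemma}\label{L:blocks}
Let $I$ be tame, and let $\mu\ge0$ satisfy $\mu_n=o(2^n)$ and $\mu\notin E(I)$. Then there are nonempty finite intervals $B_1<B_2<\cdots$ such that, for each $y\in E(I)$, the inequality $\mu1_{B_k}\le|y|$ holds for only finitely many $k$.
\end{lemma}

\begin{proof}
The map $A\mapsto\D(\mu1_A)$ is continuous. So the theorem just quoted applies to $\mathcal M=\{A\mid\mu1_A\in E(I)\}$.
\end{proof}

The conclusion is inherited by every subsequence of the intervals. Our last tool is due to Chv\'atal and Lov\'asz \cite{CL}, as is its proof.

\begin{lemma}\label{L:CL}
Every finite directed graph without loops has a set $A$ of vertices such that no arc joins two vertices of $A$, and every vertex is reached from $A$ by a directed path of length at most two.
\end{lemma}

\begin{proof}
Delete a vertex $v$ together with all $u$ for which $v\to u$. By induction the remaining graph has a suitable set $A'$. Take $A=A'$ if there is an arc from $A'$ to $v$, and $A=A'\cup\{v\}$ otherwise.
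\end{proof}

\section{\leftline{\bf Finite codimension}}

For $0<p\le1$, a \emph{$p$-Banach ideal} is an ideal $I$ with a complete quasi-norm such that $\|T+T'\|_I^p\le\|T\|_I^p+\|T'\|_I^p$ and $\|XTY\|_I\le\|X\|\,\|T\|_I\|Y\|$ for $X,Y\in B(H)$. For $p=1$ we speak of a \emph{Banach ideal}.

\begin{theorem}\label{T:finite}
Let $d\in\mathbb N$, $0<p<1$ and $0<a<1/p$ with $a\ne1$. Then there is a $p$-Banach ideal $I$ with $se(\omega^a)\subset I\subset(\omega^a)$ and $d_s(I)=d$. Consequently:
\begin{enumerate}
\item[(i)] if $a<1$, then $\omega\in\Sigma(I)$ and $d(I)=d$;
\item[(ii)] if $a>1$, then $I\subset\mathscr L_1$ and $d(I)=d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $b\in(0,1/p)$ so that $1$ lies strictly between $a$ and $b$. Then $\lambda:=2^{1-a}$ and $\theta:=2^{1-b}$ are less than $2$ and lie on opposite sides of $1$. The space $W:=E((\omega^a))$ is a Banach space under $\|y\|_W:=\sup_n\lambda^{-n}|y_n|$. Take disjoint infinite sets of squares $A_1,\dots,A_d$ and free ultrafilters $\U_i\ni A_i$. For $y\in W$ and $j\in\mathbb Z$ put
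\[
\rho_i(y)_j:=\lim_{n\to\U_i}\lambda^{-n}y_{n+j},\qquad
\|y\|_E:=\max\Big(\|y\|_W,\ \sup_{i,j}\theta^{-j}|\rho_i(y)_j|\Big).
\]
Let $E:=\{y\in W\mid\|y\|_E<\infty\}$. This space is solid and contains every $y$ with $y_n=o(\lambda^n)$. It is complete, because its norm is a supremum of continuous seminorms on $W$, one of which is $\|\cdot\|_W$. Since $\rho_i(Sy)_j=\rho_i(y)_{j-1}$,
\begin{equation}\label{Snorm}
\|Sy\|_E\le2^{\max(a,b)-1}\|y\|_E.
\end{equation}
In $\lambda^{-n}\hat y_{n+j}=\sup_{l\ge0}2^{-l}\lambda^{-n}|y_{n+j+l}|$ the $l$th term is at most $\lambda^j(\lambda/2)^l\|y\|_W$, uniformly in $n$. Hence $\rho_i(\hat y)_j=\sup_{l\ge0}2^{-l}|\rho_i(y)_{j+l}|$, and so $\|\hat y\|_E\le\|y\|_E$. Thus $E=E(I)$ for an ideal $I$ between $se(\omega^a)$ and $(\omega^a)$.

For $y\in E$ we have $|\rho_i(y)_j|\le\|y\|_E\min(\lambda^j,\theta^j)$, which is summable over $\mathbb Z$. So
\[
\varphi_i(y):=\sum_{j\in\mathbb Z}\rho_i(y)_j
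\]
defines a linear functional on $E$ that vanishes on $N(E)$. Let $x^h:=\langle\lambda^n\rangle1_{A_h}$. The gaps between squares tend to infinity, so $\rho_i(x^h)_j$ equals $1$ if $i=h$ and $j=0$, and equals $0$ otherwise. Hence $x^h\in E$ and $\varphi_i(x^h)=\delta_{ih}$.

Now suppose that $y\in E$ and $\varphi_i(y)=0$ for all $i$. If $\theta<1<\lambda$, then $R_+y\in W$ and
\[
\rho_i(R_+y)_j=\sum_{l\le j}\rho_i(y)_l=-\sum_{l>j}\rho_i(y)_l=O(\theta^j)\qquad(j\in\mathbb Z).
\]
If $\lambda<1<\theta$, then $y\in\ell^1$, $R_-y\in W$ and
\[
\rho_i(R_-y)_j=\sum_{l\ge j}\rho_i(y)_l=-\sum_{l<j}\rho_i(y)_l=O(\theta^j)\qquad(j\in\mathbb Z).
\]
In both cases the first equality holds because $\lambda^{-n}|y_{n+l}|\le\lambda^l\|y\|_W$, so that the series converges uniformly in $n$. By Lemma \ref{L:R}, $y\in N(E)$. Therefore $d_s(I)=d$, and (i) and (ii) follow from Theorem \ref{T:KW}(i).

It remains to construct the $p$-norm. Put
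\[
\sigma_p(T)_n:=2^n\Big(2^{-n}\sum_{j\le2^n}s_j(T)^p\Big)^{1/p},\qquad\|T\|_I:=\|\sigma_p(T)\|_E .
\]
Then $\sigma(T)_n^p\le\sigma_p(T)_n^p\le\sum_{k=0}^n2^{k(p-1)}\sigma(T)_{n-k}^p$. Fix $\gamma$ with $\max(a,b)-1<\gamma<1/p-1$. Since $\sum_k2^{k(p-1+\gamma p)}<\infty$, there is a constant $C$ with
\[
\sigma(T)\le\sigma_p(T)\le C\sum_{k\ge0}2^{-k\gamma}S^k\sigma(T).
\]
If $T\in I$, the series converges in $E$ by \eqref{Snorm}. So $T\in I$ if and only if $\sigma_p(T)\in E$.

By Rotfel'd's inequality \cite{R}, the map $T\mapsto\sum_{j\le k}s_j(T)^p$ is subadditive for each $k$. Hence $\lambda^{-n}\sigma_p(\cdot)_n$ and $\theta^{-j}\rho_i(\sigma_p(\cdot))_j$ are $p$-seminorms satisfying the ideal inequality, and so is their supremum $\|\cdot\|_I$. Since $\sigma_p(T)_0=\|T\|$, a Cauchy sequence $T_k$ in $I$ has an operator norm limit $T$. Each $\sigma_p(\cdot)_n$ is operator norm continuous, so $\|\sigma_p(T-T_k)\|_W\to0$. Each of the above $p$-seminorms is bounded by a multiple of $\|\sigma_p(\cdot)\|_W$. Therefore $\|T-T_k\|_I\le\liminf_l\|T_l-T_k\|_I\to0$, and $I$ is complete.
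\end{proof}

\begin{remark}
The case $d=1$, $a=1/2$, $b=2$ is the example \eqref{example}. Indeed, $\rho_1(\sigma(T))_j=2^jf_T(2^j)$. Moreover, if $x_n=\sum_{k\in\Delta_n}s_k(T)$, then $\rho_1(x)_j=\int_{2^j}^{2^{j+1}}f_T$, because Riemann sums converge uniformly over a bounded family of monotone functions. This answers the question in \cite[Remark 6.7]{KW}.
\end{remark}

The functionals $\varphi_i$ are positive. The next theorem shows that this is forced.

\begin{theorem}\label{T:positive}
Let $I$ be an ideal with $d:=d(I)<\infty$. Then the space of traces on $I$ has a basis $\tau_1,\dots,\tau_d$ whose nonnegative combinations are exactly the positive traces.
\end{theorem}

\begin{proof}
In this proof $E$ denotes the space of real sequences in $E(I)$. Let $G:=R_+E$. Since $|(1-S)|Z||\le|(1-S)Z|$, the space $G$ is a vector lattice under the pointwise order. It contains $E$, and $\dim G/E=d$ by Proposition \ref{P:Pietsch}.

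Let $G'$ be a vector sublattice of $G$ that properly contains $E$. Choose $Z_1,\dots,Z_l\in G'$ spanning $G'$ modulo $E$, and put $X:=\sum_k|Z_k|$. As $X\notin E$, the sets $\{n\mid|y_n|<X_n\}$ with $y\in E$ form a filter base. Let $\U$ be an ultrafilter containing them. Then $\psi(Z):=\lim_{\U}Z_n/X_n$ is a finite linear functional on $G'$ that vanishes on $E$, with $\psi(X)=1$ and $\psi(|Z|)=|\psi(Z)|$. Its kernel is again a sublattice. By iteration we get sublattices
\[
G=G_0\supset G_1\supset\dots\supset G_d=E,
\]
where $G_{j+1}$ is the kernel of a positive functional $\psi_j$ on $G_j$.

Fix $0\le x\in E$. Let $\mathcal B$ be the space of $Z\in G$ with $|(1-S)Z|\le Cx$ for some $C\geq 0$, normed by the least such $C$. It is a Banach space with continuous coordinates, and $\|\,|Z|\,\|\le\|Z\|$. Suppose that $\mathcal B\cap G_j$ is closed in $\mathcal B$. Then $\psi_j$ is bounded on it. Otherwise it would contain elements $Y_k$ with $\|Y_k\|\le2^{-k}$ and $\psi_j(Y_k)\ge k$, and positivity would give $\psi_j(\sum_l|Y_l|)\ge k$ for all $k$. So $\mathcal B\cap G_{j+1}$ is closed as well. By induction, $\mathcal B\cap E$ is closed in $\mathcal B$, and it has finite codimension there.

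Let $\varphi$ be a real $S$-invariant functional on $E$. Then $\varphi\circ(1-S)$ vanishes on $\mathcal B\cap E$ and hence is bounded on $\mathcal B$. This means that $\varphi$ is bounded on the order interval $[-x,x]$. As $x$ was arbitrary, $\varphi$ belongs to the order dual of $E$. Its positive part is given by $\varphi^+(x)=\sup\varphi([0,x])$, and it is $S$-invariant because $S[0,x]=[0,Sx]$. So the real $S$-invariant functionals form a $d$-dimensional sublattice of the order dual. Like every $d$-dimensional Archimedean vector lattice, it is isomorphic to $\mathbb R^d$ with the coordinatewise order \cite[Chapter II]{Sch}. Now complexify and apply Proposition \ref{P:Pietsch}(ii).
\end{proof}

\section{\leftline{\bf Infinite codimension}}

In this section we prove the conjecture for two classes of ideals, without any softness assumption.

\begin{theorem}\label{T:tame}
If $I$ is tame and not stable, then $d_s(I)=\cc$. In particular, \eqref{conj} holds for all Borel, analytic and coanalytic ideals.
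\end{theorem}

\begin{proof}
Let $E=E(I)$ and choose $0\le x\in E\setminus N(E)$. Put $X:=R_+x$ if $x\notin\ell^1$, and $X:=R_-x$ if $x\in\ell^1$. Then $X_n=o(2^n)$, and $X\notin E$ by Lemma \ref{L:R}. Let $B_k=[a_k,b_k]$ be the intervals that Lemma \ref{L:blocks} provides for $X$. We define a linear map $t\mapsto x^t$ from $\ell^\infty$ to $E$.

If $x\notin\ell^1$, then $X$ increases to infinity. Passing to a subsequence, assume that $X_{b_{k-1}}\le X_{a_k}/k$ for $k\ge2$. Let $x^t:=t_kx$ on $(b_{k-1},b_k]$, where $b_0:=-1$. Then
\[
|(R_+x^t)_n-t_kX_n|\le2\|t\|_\infty X_n/k\qquad(n\in B_k).
\]
If $x\in\ell^1$, then $X$ decreases to $0$, and it is strictly positive because $x\notin c_{00}$. Passing to a subsequence, assume that $X_{a_{k+1}}\le X_{b_k}/k$. Let $x^t:=t_kx$ on $[a_k,a_{k+1})$ and $x^t:=0$ on $[0,a_1)$. Then the same estimate holds for $R_-x^t$.

Suppose that $x^t\in N(E)$. By Lemma \ref{L:R}, $E$ contains a sequence $y$ that equals $R_+x^t-c\mathbf 1$ for some $c$ in the first case and $R_-x^t$ in the second. In both cases
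\[
\max_{n\in B_k}|y_n/X_n-t_k|\to0 .
\]
If $|t_k|\ge\epsilon>0$ for infinitely many $k$, then $X1_{B_k}\le2|y|/\epsilon$ for infinitely many $k$, contrary to the choice of the intervals. So $t\in c_0$. Hence $d_s(I)\ge\dim\ell^\infty/c_0=\cc$.
\end{proof}

\begin{remark}
By Shelah \cite{Sh}, it is consistent with the Zermelo--Fraenkel axioms and dependent choice that every set of reals has the Baire property. All ideals are then tame. This explains why our counterexamples involve ultrafilters.
\end{remark}

The next theorem shows that the range $p<1$ in Theorem \ref{T:finite} is optimal. Its proof applies standard arguments on operator ranges to $1-S$. The use of the shift as a bounded operator to study the existence of traces is due to Pietsch \cite{P2}.

\begin{theorem}\label{T:Banach}
If $I$ is a Banach ideal, then $d(I)=0$ or $d(I)=\cc$.
\end{theorem}

\begin{proof}
The norm of $I$ dominates a multiple of the operator norm, so $E=E(I)$ is a Banach space under $\|x\|:=\|\D x\|_I$. By \eqref{shift}, $\|S\|\le1$.

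Suppose that $d(I)<\infty$. Then the injective operator $1-S$ has closed range, so $\|x\|\le C\|(1-S)x\|$ for some $C$. For $x\in E$, the averages $x^{(k)}:=\frac1k\sum_{j<k}S^jx$ therefore satisfy $\|x^{(k)}\|\le2C\|x\|/k$. Since $x-x^{(k)}\in(1-S)E$, the range is also dense. Thus $d(I)=0$.

Suppose that $d(I)$ is infinite. For a finite-dimensional subspace $Y$ of $E$, the map $E\to E/Y$ induced by $1-S$ is not onto, so its adjoint is not bounded below. That is, there are functionals $\psi$ of norm one that vanish on $Y$ and have $\|\psi\circ(1-S)\|$ arbitrarily small. Taking large multiples of these, we can choose inductively $\psi_n\in E^*$ and $y_n\in E$ such that
\[
\psi_n(y_n)=1,\qquad\|y_n\|\le2^{-n},\qquad\|\psi_n\circ(1-S)\|\le1/n,
\]
and such that $\psi_n(y_m)=0$ and $\|\psi_m\|\,\|y_n\|\le2^{-n}$ for $m<n$. For $t\in\ell^\infty$, the element $y^t:=\sum_mt_my_m$ satisfies $|\psi_n(y^t)-t_n|\le2^{-n}\|t\|_\infty$. So $y^t\in(1-S)E$ implies $t\in c_0$, and $d(I)\ge\dim\ell^\infty/c_0=\cc$.
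\end{proof}

\section{\leftline{\bf Arbitrary codimension}}

In Theorem \ref{T:finite} the weight $\lambda^n$ was geometric, and the squares were sparse enough not to interact with one another. For a general weight we need a set that is sparse in a similar sense, but on which the weight still does not belong to the smaller ideal. The next lemma provides it.

\begin{lemma}\label{L:sparse}
Let $I_0\subsetneq I_1$ be stable ideals of the same type, with $I_0$ tame. Then there are a strictly positive $\mu\in E(I_1)$, a set $A\subset\mathbb N_0$, and a family of $\cc$ pairs $(A^i,\U_i)$, each consisting of a subset of $A$ and a free ultrafilter on $\mathbb N_0$, such that:
\begin{enumerate}
\item[(i)] $A^h\in\U_i$ if and only if $h=i$;
\item[(ii)] $\lim_{\U_i}y_n/\mu_n=0$ for all $y\in E(I_0)$;
\item[(iii)] $\lim_{\U_i}g_r(n)/\mu_n=0$ for all $r$, where
\[
g_r(n):=\sup\{w_r(n-m)\mu_m\mid m\in A,\ m\ne n\}.
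\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x\in E(I_1)\setminus E(I_0)$ and put $\mu:=\hat x$. It is strictly positive because $x\notin c_{00}$. Let $B_k=[a_k,b_k]$ be the intervals that Lemma \ref{L:blocks} provides for $I_0$ and $\mu$. For fixed $n$ and $r$ we have $w_r(n-m)\mu_m\to0$ as $m\to\infty$. In the am case this holds because $\mu_m=o(2^m)$, and in the am-$\infty$ case because $(\Phi_{r+1}\mu)_n<\infty$. So, passing to a subsequence, we may assume that
\begin{gather}
a_{k+1}>b_k+k+1\quad\text{and}\quad a_{k+1}\ge\max_{m\le b_k}\mu_m,\label{early}\\
w_k(n-m)\mu_m\le\mu_n/k\qquad(n\in B_k,\ m\ge a_{k+1}).\label{late}
\end{gather}

Identify $\mathbb N$ with the set of nodes of the infinite binary tree. Its branches are $\cc$ infinite sets $Z_i$ with finite pairwise intersections. Choose $\nu:\mathbb N\to\mathbb N$ that depends only on the height of a node and takes each value at infinitely many heights. Then $\nu$ takes each value infinitely often on each $Z_i$.

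Make $B_k$ a directed graph by drawing an arc $m\to n$ when $m\ne n$ and
\[
\mu_n\le\nu(k)\,w_{\nu(k)}(n-m)\,\mu_m .
\]
Let $A_k\subset B_k$ be the set given by Lemma \ref{L:CL}. Its two properties yield
\begin{gather}
w_{\nu(k)}(n-m)\mu_m<\mu_n/\nu(k)\qquad(m,n\in A_k,\ m\ne n),\label{indep}\\
\mu1_{B_k}\le\nu(k)^2\,\Phi_{\nu(k)}\Phi_{\nu(k)}(\mu1_{A_k}).\label{cover}
\end{gather}
Put $A:=\bigcup_kA_k$ and $A^i:=\bigcup_{k\in Z_i}A_k$. We claim that for all $i$, all $r$ and all $0\le y\in E(I_0)$ the set
\[
G(i,r,y):=\{n\in A^i\mid r\,g_r(n)+y_n\le\mu_n\}
\]
is nonempty.

Let $Z:=\{k\in Z_i\mid\nu(k)=2r,\ k\ge2r\}$, an infinite set, and let $P:=\bigcup_{k\in Z}A_k$. Put $z:=\Phi_{r+1}e_0\in E(I_0)$. Fix $k\in Z$ and $n\in A_k$, and consider the terms $w_r(n-m)\mu_m$ in the definition of $g_r(n)$. If $m\in A_k$ or $m\ge a_{k+1}$, the term is at most $\mu_n/2r$, by \eqref{indep} or \eqref{late}. If $m\le b_{k-1}$, then by \eqref{early} the term is zero in the am-$\infty$ case, and it is at most $(1+n)^{r+1}=z_n$ in the am case. Hence
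\[
r\,g_r(n)\le\mu_n/2+rz_n\qquad(n\in P).
\]
If $G(i,r,y)$ were empty, we would get $\mu1_P\le2(rz+y)$, and so $\mu1_P\in E(I_0)$. By Lemma \ref{L:Phi}(ii), the sequence $4r^2\Phi_{2r}\Phi_{2r}(\mu1_P)$ would then belong to $E(I_0)$. But by \eqref{cover} it dominates $\mu1_{B_k}$ for all $k\in Z$, contrary to the choice of the intervals. This proves the claim.

The sets $G(i,r,y)$ decrease as $r$ and $y$ increase, so for fixed $i$ they all lie in some ultrafilter $\U_i$. Since $y$ can be replaced by any positive multiple, (ii) holds. Applied to $c_{00}$, it shows that $\U_i$ is free. For $r'\ge r$ we have $g_r\le g_{r'}\le\mu/r'$ on $G(i,r',0)$, which gives (iii). Finally, $A^i\in\U_i$ and $A^h\cap A^i$ is finite for $h\ne i$, which gives (i).
\end{proof}

\begin{theorem}\label{T:main}
Let $I_0\subsetneq I_1$ be ideals that are both am-stable or both am-$\infty$ stable, and let $I_0$ be tame. Then for every cardinal $\kappa\le\cc$ there is an ideal $I$ with
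\[
I_0\subset I\subset I_1\qquad\text{and}\qquad\dim\frac{I}{F+[I,B(H)]}=\kappa .
\]
\end{theorem}

\begin{proof}
Use the notation of Lemma \ref{L:sparse}, and let $i$ and $h$ range over a set $\Lambda$ of $\kappa$ indices. Define
\[
L:=\Big\{y\in E(I_1)\ \Big|\ \lim_{n\to\U_i}\frac{(\Phi_ry)_n}{\mu_n}=0\ \text{ for all }r\in\mathbb N,\ i\in\Lambda\Big\}.
\]
This is a solid linear space. It contains $E(I_0)$ by Lemmas \ref{L:Phi}(ii) and \ref{L:sparse}(ii), and it is invariant under every $\Phi_r$ by Lemma \ref{L:Phi}(i) and (ii). So by Lemma \ref{L:Phi}(iii), $L$ is admissible and $L=N(L)$.

Let $x^i:=\mu1_{A^i}$ and $u^i:=\widehat{x^i}$, and let $M_i$ be the solid linear space generated by the sequences $S^lu^i$, $l\ge0$. The sequence $u^i$ is strictly positive, and $\widehat{S^lu^i}$ agrees with $S^lu^i$ from the index $l$ on. So $M_i$ is admissible. Hence so is the algebraic sum
\[
E:=L+\sum_{i\in\Lambda}M_i .
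\]
Thus $E=E(I)$ for an ideal $I$ between $I_0$ and $I_1$. We show that the cosets of the $x^i$ form a basis of $E/N(E)$.

To prove that they are independent, put
\[
\rho_i(y)_j:=\lim_{n\to\U_i}y_{n+j}/\mu_n\qquad(j\in\mathbb Z).
\]
Take $r\ge|j|$. By \eqref{kernel}, $|y_{n+j}|\le2^{|j|}(\Phi_ry)_n$, so $\rho_i$ vanishes on $L$. Again by \eqref{kernel}, every term with $m\ne n$ in
\[
u^h_{n+j}=\sup_{m\ge n+j}2^{n+j-m}x^h_m
\]
is at most $2^{|j|}g_r(n)$. In particular, $x^h_{n+j}\le2^{|j|}g_r(n)$ if $j\ne0$. So Lemma \ref{L:sparse}(i) and (iii) give
\[
\rho_i(u^h)_j=\begin{cases}2^j&\text{if }h=i\text{ and }j\le0,\\0&\text{otherwise,}\end{cases}
\qquad\qquad\rho_i(x^h)_j=\delta_{ih}\delta_{j0}.
\]
Since $\rho_i(Sy)_j=\rho_i(y)_{j-1}$, it follows that for every $y\in E$ the limits $\rho_i(y)_j$ are finite and form a summable sequence. The linear functionals $\varphi_i(y):=\sum_{j\in\mathbb Z}\rho_i(y)_j$ vanish on $N(E)$ and satisfy $\varphi_i(x^h)=\delta_{ih}$. This proves independence.

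To prove that the cosets span, note that $L=N(L)\subset N(E)$, and that $S^ly\equiv y$ modulo $N(E)$ for all $y\in E$. Each element of $M_i$ is a linear combination of sequences $S^ly$ with $|y|\le u^i$. So it suffices to show that every $y$ with $|y|\le u^i$ is congruent to a multiple of $x^i$.

The supremum defining $u^i_m$ is attained. So for each $m$ there is $\pi(m)\in A^i$ with $\pi(m)\ge m$ and $u^i_m=2^{m-\pi(m)}\mu_{\pi(m)}$. Move the entry $y_m$ to the position $\pi(m)$, that is, let
\[
y'_n:=\sum_{m:\,\pi(m)=n}y_m .
\]
Summing a geometric series gives $|y'|\le2x^i$. If $m\le l<\pi(m)$, then $|y_m|\le2^{m-\pi(m)}\mu_{\pi(m)}\le2^{m-l}u^i_l$. Therefore
\[
|(R_+(y-y'))_l|=\Big|\sum_{m:\,m\le l<\pi(m)}y_m\Big|\le2u^i_l ,
\]
and $y-y'\in N(E)$ by Lemma \ref{L:R}(i).

Finally, let $c:=\lim_{\U_i}y'_n/\mu_n$ and $y'':=y'-cx^i$. Then $|y''|\le4x^i$, so
\[
(\Phi_ry'')_n\le|y''_n|+4g_r(n).
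\]
We have $\lim_{\U_h}y''_n/\mu_n=0$ for every $h$. For $h=i$ this holds by the choice of $c$, and for $h\ne i$ because $A^i\notin\U_h$. Together with Lemma \ref{L:sparse}(iii) this shows that $y''\in L$. Hence $y\equiv cx^i$ modulo $N(E)$, and Proposition \ref{P:Pietsch}(ii) gives $d_s(I)=\kappa$.
\end{proof}

We can now replace \eqref{conj} by the exact range of the codimension.

\begin{corollary}\label{C:range}
\leavevmode
\begin{enumerate}
\item[(i)] The values of $d(I)$ for ideals with $\omega\in\Sigma(I)$ are exactly the cardinals $\kappa$ with $0\le\kappa\le\cc$.
\item[(ii)] The values of $d(I)$ for ideals with $\omega\notin\Sigma(I)$ are exactly the cardinals $\kappa$ with $1\le\kappa\le\cc$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:main} to the am-stable pair $(\omega^{2/3})\subsetneq(\omega^{1/2})$ and to the am-$\infty$ stable pair $F\subsetneq(\omega^2)$. Then use Theorem \ref{T:KW}(i).
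\end{proof}

\begin{corollary}\label{C:soft}
Let $J$ be an analytic ideal, or more generally any ideal for which $seJ$ is tame. Then the set $\{d_s(I)\mid seJ\subset I\subset scJ\}$ equals
\begin{enumerate}
\item[(i)] $\{\cc\}$, if $seJ$ is not stable;
\item[(ii)] $\{0\}$, if $seJ$ is stable and $seJ=scJ$;
\item[(iii)] $\{\kappa\mid0\le\kappa\le\cc\}$, if $seJ$ is stable and $seJ\ne scJ$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ideal $seJ$ is the image of $J\times K(H)$ under multiplication, so it is analytic when $J$ is. Every $I$ in the interval has $seI=seJ$. Thus (i) and (ii) follow from Theorem \ref{T:KW}(iv) and (ii). For (iii), Theorem \ref{T:KW}(iii) allows us to apply Theorem \ref{T:main} with $I_0=seJ$ and $I_1=scJ$.
\end{proof}

\begin{remark}
Neither the equality of the types nor the tameness of $I_0$ can be omitted from Theorem \ref{T:main}.
\begin{enumerate}
\item[(i)] The largest am-$\infty$ stable ideal and the smallest am-stable ideal are Borel, by their descriptions in \cite[Proposition 4.18]{KW}. Every ideal strictly between them has uncountable $d(I)$, by \cite[Theorem 7.2(iii)]{KW}.
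\item[(ii)] Let $I_1=(\omega^{1/2})$. By Zorn's lemma this principal ideal has a maximal proper subideal $I_0$. Norm $W=E(I_1)$ by $\sup_n2^{-n/2}|y_n|$. The closure of $E(I_0)$ in $W$ is admissible. It is proper, because every sequence at distance less than $1$ from $\langle2^{n/2}\rangle$ generates $W$ as a solid space. So $E(I_0)$ is closed, and hence invariant under $R_+=\sum_{k\geq 0}S^k$. Thus $I_0\subsetneq I_1$ are am-stable ideals with no ideal strictly between them.
\end{enumerate}
\end{remark}

\end{document}
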